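\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ll}{\mathrm{L}}
\newcommand{\Ee}{\mathrm{E}}
\newcommand{\Aa}{\mathrm{A}}
\newcommand{\Xx}{\mathrm{X}}
\newcommand{\Tt}{\mathrm{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\p}{\mathbf{p}}

\title{A complete classification of the Lagrange points of the restricted three-body problem in spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We complete the classification of the relative equilibria of the curved restricted three-body problem undertaken by Kilin, by Mart\'inez and Sim\'o, and by Ayala, Barrera-Anzaldo and Garc\'ia-Naranjo (arXiv:2607.19148). Their number and linear stability are determined for every mass ratio $0<\mu<1$ and every curvature $0<\kappa<\pi^2/4$. This proves the four conjectures of the last paper, which concern $\mu<0.0887$, and shows how the picture changes for larger $\mu$. There are at most twelve relative equilibria, at most eight of them triangular, and both bounds are attained. For either sign of $\kappa$, we prove that $\Ll_4$ and $\Ll_5$ are elliptic exactly when $\kappa$ is at least a threshold which increases with $\mu$. No proof is computer-assisted.
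\end{abstract}

\tableofcontents

\section{Introduction}

The relative equilibria (RE) of the circular restricted three-body problem on a surface of constant curvature $\kappa$ were studied by Kilin \cite{Ki99} and by Mart\'inez and Sim\'o \cite{MS17}; for equal masses see Andrade, P\'erez-Chavela and Vidal \cite{APV18}. For $\kappa<0$ there are five RE, as in the plane \cite{MS17}. For $\kappa>0$ the numerical work in \cite{Ki99,MS17} shows many bifurcations as $\kappa$ and the mass ratio $\mu$ vary.

The closest earlier work is that of Ayala, Barrera-Anzaldo and Garc\'ia-Naranjo \cite{ABG}. They prove that there are six collinear RE, and find their stability, when $\mu<1/10$ and $\kappa<\pi^2/64$ (Theorems 5.2 and 7.2 there). They also prove that there are two triangular RE for sufficiently small $\kappa>0$ (Theorem 6.2). Interval arithmetic extends these results to a large part of the strip $\mu<\mu_{\Tt}\approx0.0887$, away from its boundary and from the bifurcation curves. The full picture in that strip is the subject of their Conjectures 5.6, 6.4, 7.4 and 8.1, and the range $\mu>\mu_{\Tt}$ is posed as an open problem.

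\subsection{Contributions}

Our first contribution is the classification of the collinear RE and their stability for all parameter values (Theorems \ref{thm:col} and \ref{thm:colstab}). For $\mu<\mu_{\Tt}$ this proves Conjectures 5.6 and 7.4 of \cite{ABG}.

The second is the classification of the triangular RE (Theorem \ref{thm:tri}), which contains Conjecture 6.4. Besides $\mu_{\Tt}$, two more mass ratios matter: $\mu_c\approx0.198$ and $\mu_*=4(7-3\sqrt3)/33\approx0.219$. For $\mu>\mu_c$ there is an interval of curvatures with Lyapunov stable triangular RE, and for $\mu_c<\mu<\mu_*$ there is one with eight triangular RE. The total number of RE never exceeds twelve (Corollary \ref{cor:12}). The coexistence of many triangular solutions was already reported, numerically, in \cite{MS17}.

The third concerns $\Ll_4$ and $\Ll_5$ (Theorem \ref{thm:tristab}). The quantity that decides their stability is strictly monotone in $\kappa$ throughout their range of existence. This proves Conjecture 8.1 for all $\mu$, as well as the destabilizing effect of negative curvature, for which \cite{MS17,ABG} give numerical evidence.

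We take from \cite{ABG} the formulation of the problem, the names of the RE, the curve of balanced configurations with its endpoint $\Xx$, and a concavity argument for collinear RE. Our equations for triangular RE are the restricted case of a relation of Fujiwara and P\'erez-Chavela \cite{FP24}. The main new ingredients are a rational parametrization of the pitchfork curve and sign estimates for derivatives with respect to the parameters.

\subsection{The parameter region}

As in \cite{ABG}, the primaries are at distance $1$, and $(\kappa,\mu)\in(-\infty,\pi^2/4)\times(0,1)$. Obtuse configurations of the primaries are not considered. Decimals introduced by $\approx$ are for orientation only. All other decimal bounds come from evaluating elementary functions at explicit points.

\subsection{Organization of the paper}

Sections \ref{sec:pre} and \ref{sec:gen} contain the setting and the general criteria. Collinear and triangular RE are classified in Secs.~\ref{sec:col} and \ref{sec:tri}, and their stability is treated in Secs.~\ref{sec:colstab} and \ref{sec:tristab}. Open questions are in Sec.~\ref{sec:fut}. The longer estimates are deferred to Appendix \ref{app}.

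\section{Preliminaries}\label{sec:pre}

\subsection{The amended potential}

We recall the setting of \cite[Secs.~3 and 4]{ABG}. Put $\alpha=\sqrt{|\kappa|}$ and rescale the surface to curvature $\pm1$. Formulas are written for $\kappa>0$. For $\kappa<0$, which appears only in Proposition \ref{prop:tri} and in connection with Theorem \ref{thm:tristab}, trigonometric functions of lengths become hyperbolic ones.

The primaries $\p_1,\p_2$ lie on opposite sides of the center of rotation $C$, at distances $a<b$ from it, where
\[
a+b=\alpha,\qquad \sin2a=\mu\sin2b .
\]
Let $d_1,d_2$ be the distances from the satellite $\mathbf r$ to the primaries. Put $d_3=\alpha$, and write $s_i,c_i,t_i$ for the sine, cosine and tangent of $d_i$. Let $z$ be the cosine of the distance from $\mathbf r$ to $C$. The RE are the critical points of
\[
\V=\pm\tfrac12(z^2-1)-\Gamma(\cot d_1+\mu\cot d_2),\qquad \Gamma=\frac{s_3^3c_3}{R},\qquad R=\sqrt{1+2\mu\cos2\alpha+\mu^2},
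\]
where $\pm$ is the sign of $\kappa$. From $1+\mu e^{2i\alpha}=Re^{2ia}$ we get $2\Gamma=s_3^2\sin2b$ and $2\mu\Gamma=s_3^2\sin2a$.

\subsection{Auxiliary parameters}

Define
\[
\beta_1=\frac{\sin b}{s_3},\quad \beta_2=\frac{\sin a}{s_3},\quad \nu=\frac{\beta_2}{\beta_1},\quad \ell=\Lambda^3=\frac{\cos b}{\cos a},\quad Y=\Lambda^2,\quad \delta=b-a,\quad \chi=\frac{\sin\delta}{s_3}=\frac{1-\ell\nu}{1+\ell\nu}.
\]
Then $C=\beta_1\p_1+\beta_2\p_2$, so that $z=\beta_1\zeta$ with $\zeta=c_1+\nu c_2$. The addition formulas give
\begin{equation}\label{par}
\cos b=\beta_1(\nu+c_3),\quad \cos a=\beta_1(1+\nu c_3),\quad \nu=\mu\ell,\quad c_3=\frac{\ell-\nu}{1-\ell\nu}=\frac{\ell(1-\mu)}{1-\mu\ell^2}.
\end{equation}
For $\kappa>0$ we have $\nu,c_3<\ell<1$. At fixed $\mu$, the angle $\alpha$ decreases with $\Lambda$. At fixed $\Lambda$, it increases with $\nu$.

Put $k_i=c_i^{-2}-1$, so $k_i=\pm t_i^2$. On functions of the parameters, a prime denotes $t_3\,\partial/\partial\alpha$ at fixed $\mu$. (On functions of one displayed variable it is the usual derivative.) Since $(1+\mu)\tan\delta=(1-\mu)\tan\alpha$, we have $\partial\delta/\partial\alpha=\sin2\delta/\sin2\alpha>0$, and therefore
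\begin{equation}\label{der}
b'>t_3/2,\qquad (\ln\ell)'=(\ln\nu)'=-\chi k_3,\qquad (\ln c_3)'=-k_3 .
\end{equation}

\subsection{Linearization}

Let $\mathcal H$ be the Riemannian Hessian of $\V$ at a RE. The gyroscopic coefficient is $2z$, so by \cite[Lemma A.2]{ABG} the characteristic polynomial of the linearization is
\begin{equation}\label{char}
x^4+(\operatorname{tr}\mathcal H+4z^2)\,x^2+\det\mathcal H .
\end{equation}
A nondegenerate minimum of $\V$ is Lyapunov stable, and a nondegenerate saddle of $\V$ is a \emph{center--saddle}, hence unstable \cite[Theorem A.3]{ABG}. A RE is \emph{elliptic} if all roots of \eqref{char} are nonzero and purely imaginary. It is a \emph{complex--saddle} if none of them is real or purely imaginary.

\section{Classification and stability of RE: general considerations}\label{sec:gen}

\subsection{Conditions for collinear RE}

Let $\kappa>0$, and let $\theta$ be the angle on the great circle through the primaries, with $\p_1,C,\p_2$ at $-a,0,b$. The singularities of $\V$ cut this circle into the arcs
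\[
\I_1=(-a,b),\quad \I_2=(b,\pi-a),\quad \I_3=(b-\pi,-a),\quad \I_4=\I_1+\pi .
\]
By symmetry, the collinear RE are the zeros of $\V_\theta$ on these arcs. At such a point $\mathcal H$ is diagonal, with entries $\lambda_1=\V_{\theta\theta}$ and $\lambda_2$.

\begin{proposition}\label{prop:col}
At a collinear RE we have $\lambda_1=1-4z^2-2\lambda_2$ and
\begin{gather}
\lambda_2\sin(b-\theta)=\sin b\Big(\frac{s_3^3\cos b}{s_1^3}-z\Big),\qquad
\lambda_2\sin(\theta+a)=\sin a\Big(\frac{s_3^3\cos a}{s_2^3}-z\Big),\label{l2}\\
\lambda_2\sin\theta=s_3^2\sin a\sin b\Big(\frac{\cos a}{s_2^3}-\frac{\cos b}{s_1^3}\Big).\label{l2b}
\end{gather}
\end{proposition}

\begin{proof}
Regard $\V$ as a function of $c_i=\langle\mathbf r,\p_i\rangle$ on $\mathbb R^3$. Its gradient is
\begin{equation}\label{grad}
zC-P_1\p_1-P_2\p_2,\qquad P_1=\beta_1s_3^3\cos b/s_1^3,\quad P_2=\beta_2s_3^3\cos a/s_2^3 .
\end{equation}
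At a RE this equals $-\lambda\mathbf r$, with $\lambda=P_1c_1+P_2c_2-z^2$. The extension is constant in the direction orthogonal to $\p_1,\p_2$, so $\lambda_2=\lambda$. Substituting $s_3\mathbf r=\sin(b-\theta)\p_1+\sin(\theta+a)\p_2$ gives \eqref{l2}. Eliminating $z$ gives \eqref{l2b}, which is also in \cite{ABG}. Finally, $\lambda_1+\lambda_2$ is the Laplacian of $\V$, which is $1-3z^2-P_1c_1-P_2c_2$.
\end{proof}

The arcs $\I_2$ and $\I_3$ can be treated together. For $m>0$ and $0<d<\pi-\alpha$ put
\[
K(x)=2\sin^3x\cos x,\qquad g(x)=\frac{K(x)-K(\alpha)}{\sin^2x},\qquad N(d;m)=g(d)+m\,g(d+\alpha).
\]
On $\I_3$, with $d=d_1$, we have $\V_d=-N(d;\mu)/2R$. On $\I_2$, with $d=d_2$, we have $\V_d=-\mu N(d;1/\mu)/2R$.

\subsection{Conditions for triangular RE}

Let $\gamma$ be the angle at $\mathbf r$ of the triangle $\p_1\mathbf r\p_2$, and put
\[
w_i=\beta_ic_i/z,\qquad \Theta=w_1k_1+w_2k_2,\qquad h=3-\Theta,\qquad D=c_1c_2\zeta h=c_2(4c_1^2-1)+\nu c_1(4c_2^2-1).
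\]
Note that $w_1+w_2=1$.

\begin{proposition}\label{prop:tri}
For either sign of $\kappa$, a non-collinear point is a RE if and only if
\begin{equation}\label{tri}
zs_1^3=s_3^3\cos b,\quad zs_2^3=s_3^3\cos a;\qquad\text{equivalently,}\quad \zeta s_1^3=s_3^3(\nu+c_3),\quad \zeta s_2^3=s_3^3(1+\nu c_3).
\end{equation}
At such a point, \eqref{char} is $x^4+x^2+\Delta$, where
\begin{equation}\label{Delta}
\Delta=\det\mathcal H=3\beta_1^4\nu\zeta D\sin^2\gamma=3w_1w_2z^4h\sin^2\gamma .
\end{equation}
It is a saddle of $\V$ if $D<0$, a maximum if $D>0$ and $c_2>0$, and a minimum if $D>0$ and $c_2<0$.
\end{proposition}

\begin{proof}
Equations \eqref{tri} are $\partial\V/\partial d_1=\partial\V/\partial d_2=0$. They imply $\zeta>0$ and $s_1=\Lambda s_2$. For $\kappa>0$ this gives $|c_1|>|c_2|$, and hence $c_1>0$. Differentiating once more,
\[
\mathcal H=\pm(\mathrm dz)^2-3z\big(\beta_1c_1(\mathrm dd_1)^2+\beta_2c_2(\mathrm dd_2)^2\big).
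\]
Here $\pm|\mathrm dz|^2=1-z^2$, and the $\mathrm dd_i$ are unit covectors forming the angle $\gamma$. This gives $\operatorname{tr}\mathcal H=1-4z^2$ and \eqref{Delta}. If $c_2>0$, then $\mathcal H$ is negative on $\ker\mathrm dz$. If $c_2<0$, it is positive on $\ker\mathrm dd_1$.
\end{proof}

The polynomial $x^4+x^2+\Delta$ is that of \cite[Lemma 6.1]{MS17} and \cite[Lemma 4.13]{ABG}.

\begin{lemma}\label{lem:short}
If $\kappa>0$ and $d_1+d_2\le\alpha$, then $zs_1^3<s_3^3\cos b$ or $zs_2^3<s_3^3\cos a$.
\end{lemma}

\begin{proof}
Otherwise, since $\zeta\le1+\nu$, the cubes of $s_1/s_3$ and $s_2/s_3$ are at least $\frac{\nu+c_3}{1+\nu}$ and $\frac{1+\nu c_3}{1+\nu}$. These two numbers lie in $(0,1)$ and add up to $1+c_3$, so $s_1^2+s_2^2>s_3^2$. But $s_1^2+s_2^2<\sin^2(d_1+d_2)\le s_3^2$.
\end{proof}

For $\kappa>0$ we parametrize the balanced curve $s_1=\Lambda s_2$, $c_1>0$, by $d_2\in(0,\pi)$. On it, \eqref{tri} becomes $\Phi=T$, where
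\begin{equation}\label{Phi}
\Phi=s_2^3\zeta,\qquad T=s_3^3(1+\nu c_3)=s_3^4\sqrt{\frac{1-\nu^2}{1-\ell^2}},\qquad \frac{\mathrm d\Phi}{\mathrm dd_2}=\frac{s_2^2}{c_1}D .
\end{equation}
By Lemma \ref{lem:short}, $\Phi<T$ whenever $d_1+d_2\le\alpha$. The difference $d_2-d_1$ increases along the curve. It reaches $\alpha$ at a point $\Xx\in\I_3$, whose distance to $\p_1$ we call $d_\Xx$. Thus \emph{the symmetric pairs of triangular RE correspond to the roots of $\Phi=T$ with $d_2<d_\Xx+\alpha$}.

At $\Xx$, the ratio $x=s_3/s_2$ satisfies
\begin{equation}\label{X}
x^2=1+Y-2\Lambda c_3,\qquad xc_1=1-\Lambda c_3,\qquad xc_2=c_3-\Lambda<0 .
\end{equation}
In particular $d_\Xx+\alpha>\pi/2$.

\subsection{The pitchfork curve and the mass ratios $\mu_{\Tt}$ and $\mu_*$}

\begin{proposition}\label{prop:b4}
The equations
\begin{equation}\label{b4}
\cos^2\alpha_4=\frac{1-\xi}{(1+\xi)(1+\xi^2)},\qquad
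\mu=\frac{(1-2\xi-\xi^2)(1+\xi^2)^2}{(1-\xi)(1+\xi)^2(1+3\xi-\xi^2+\xi^3)},\qquad 0<\xi<\sqrt2-1,
\end{equation}
define a decreasing function $\alpha_4(\mu)$ from $(0,1)$ onto $(0,\arccos2^{-3/4})\subset(0,\pi/3)$. Both $N(d_\Xx;\mu)$ and $\Phi(\Xx)-T$ have the sign of $\alpha_4(\mu)-\alpha$. For $\alpha=\alpha_4(\mu)$, at the point $\Xx$:
\begin{enumerate}
\item[(i)] $\lambda_2=0$, and $\lambda_1$ has the sign of $\mu-\mu_{\Tt}$. Here $\mu_{\Tt}<1/10$ is the value of \eqref{b4} at the only root in $(0,\sqrt2-1)$ of $\xi^7-3\xi^6+13\xi^5+13\xi^4+27\xi^3-\xi^2-\xi-1$.
\item[(ii)] $D$ has the sign of $\mu-\mu_*$, where $\mu_*=4(7-3\sqrt3)/33$ is the value of \eqref{b4} at $\xi=2-\sqrt3$.
\end{enumerate}
\end{proposition}

\begin{proof}
At $\Xx$ we have $s_2\p_1=s_3\mathbf r+s_1\p_2$, so $z=(1-Y^2)\cos a/x$. Hence $\Phi/T=(1-Y^2)/x^4$. Moreover, \eqref{grad} reduces to $(z-x^3\cos a)C$. So both signs in question are that of $1-Y^2-x^4$.

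Write $Y=(1-\xi^2)/(1+\xi^2)$ with $0<\xi<1$. By \eqref{X}, the condition $x^4<1-Y^2$ reads $\Lambda c_3>(1-\xi)/(1+\xi^2)$. By \eqref{par}, this is equivalent to
\[
\mu Y^2=\Lambda\nu<\frac{(1-\xi)(1-2\xi-\xi^2)}{1+3\xi-\xi^2+\xi^3}.
\]
Equality gives \eqref{b4}, and the right side is not positive for $\xi\ge\sqrt2-1$. On $(0,\sqrt2-1)$ the factors $\frac{1-2\xi-\xi^2}{1-\xi}$, $\frac{1+\xi^2}{1+\xi}$ and $(1+3\xi-\xi^2+\xi^3)^{-1}$ have negative derivatives, so $\mu$ decreases from $1$ to $0$. Since $\xi$ increases with $\alpha$ at fixed $\mu$, the first claims follow.

On the curve \eqref{b4} we have $x^2=2\xi/(1+\xi^2)$ and $z=x^3\cos a$, with $\cos^2a=s_3^2/(1+\ell^2-2\ell c_3)$. Hence
\begin{equation}\label{onb4}
z^2=\frac{4\xi^2s_3^2}{1+4\xi^3-\xi^4},\qquad c_1^2=\frac{\xi(1+\xi)^2}{2(1+\xi^2)},\qquad c_2^2=\frac{\xi(1-\xi)}{2(1+\xi)} .
\end{equation}
By Proposition \ref{prop:col}, $\lambda_2=0$ and $\lambda_1=1-4z^2$. The quantity $z^2$ increases with $\xi$ from $0$ to $8^{-1/2}$, and $4z^2=1$ is the polynomial equation in (i). Its root exceeds $0.35$, where $\mu<1/10$. Finally, using $-c_2/c_1=(1-\xi)/(\Lambda(1+\xi))$, we see that $D$ is a positive multiple of
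\[
\frac{1-2\xi-3\xi^2-2\xi^3}{1+\xi^2}-\frac{(1-2\xi-\xi^2)(1-\xi+2\xi^2)}{1+3\xi-\xi^2+\xi^3}
=\frac{2\xi(1-4\xi+\xi^2)(2+\xi+\xi^2)}{(1+\xi^2)(1+3\xi-\xi^2+\xi^3)}.\qedhere
\]
\end{proof}

Thus $\mu_{\Tt}\approx0.088676$ is the mass ratio at which $\Xx$ is a double zero of $N$, which is its definition in \cite{ABG}. There $\theta=-\pi/3$ exactly. The limiting angle $\arccos2^{-3/4}$ is the isosceles bifurcation angle of \cite{FP24}. From now on we write $\kappa_j=\alpha_j^2$.

\section{Classification of collinear RE}\label{sec:col}

Let $\tau_0=\frac12\arccos\frac{\sqrt2-1}{2}$. This angle also occurs in \cite[Remark 5.5]{ABG}, in connection with mass-independent RE found by Fujiwara and P\'erez-Chavela.

\begin{theorem}[Classification of collinear RE]\label{thm:col}
There are analytic functions of $\mu\in(0,1)$,
\[
\tau_0^2\le\kappa_1<\kappa_2<\pi^2/9<\kappa_3<\pi^2/4,
\]
such that the following hold for $0<\kappa<\pi^2/4$.
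\begin{enumerate}
\item Each of $\I_1$ and $\I_4$ contains exactly one RE, denoted $\Ll_1$ and $\Aa_1$.
\item $\I_2$ contains two RE $\Ll_2,\Ee_2$ if $\kappa<\kappa_1$, and none if $\kappa>\kappa_1$.
\item $\I_3$ contains two RE $\Ll_3,\Ee_3$ if $\kappa<\kappa_2$, none if $\kappa_2<\kappa<\kappa_3$, and two RE $\widetilde\Ll_3,\widetilde\Ee_3$ if $\kappa>\kappa_3$.
\end{enumerate}
In each pair, $\Ll$ denotes the point nearer to the primaries, and the two points merge in a saddle-node bifurcation at the corresponding $\kappa_j$. The function $\kappa_1$ decreases on $(0,2-\sqrt2\,]$ to its minimum $\tau_0^2$, and then increases. As $\kappa\to0^+$, the points $\Ll_1,\Ll_2,\Ll_3$ tend to the planar Lagrange points, while $\Ee_2,\Ee_3,\Aa_1$ escape to infinity.
\end{theorem}

In particular, $\kappa<\tau_0^2\approx0.464$ is the largest range in which there are six collinear RE for every $\mu$. The proof uses two lemmas.

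\begin{lemma}\label{lem:14}
Every RE in $\I_1$ has $\lambda_1<0<\lambda_2$. Every RE in $\I_4$ has $\lambda_2<0<\lambda_1$.
\end{lemma}

\begin{proof}
On $\I_1$, Lemma \ref{lem:short} and \eqref{l2} give $\lambda_2>0$. Then \eqref{l2} says that $\cos x\sin^3(x+a)$ is smaller at $x=\theta$ than at $x=b>\theta$. This function decreases for $\pi/3\le x\le b$, so $\theta<\pi/3$. Since also $\theta>-\pi/4$, we get $4z^2>1$ and $\lambda_1<0$.

On $\I_4$ write $\theta=\vartheta+\pi$ with $\vartheta\in\I_1$. Then \eqref{l2} becomes
\[
-\lambda_2s_2=\sin b\,(\cos\vartheta+s_3^3\cos b/s_1^3),\qquad -\lambda_2s_1=\sin a\,(\cos\vartheta+s_3^3\cos a/s_2^3).
\]
Hence $\lambda_2<0$, and $\lambda_1>0$ is equivalent to $-\lambda_2>\cos^2\vartheta+\frac12\cos2\vartheta$.

If $\vartheta\le0$, then $s_1\le\sin a$, so $-\lambda_2>\cos\vartheta+\cos a$. This suffices because $\cos a>1/2$. If $\vartheta>0$, then $s_2<\sin b$, so $-\lambda_2>\cos\vartheta+\cos b$. The equilibrium equation $\sin2\vartheta=s_3^2(\sin2a/s_2^2-\sin2b/s_1^2)$ forces $s_2<s_1$, and so $b-\vartheta<\pi/4$. For $\vartheta\le\pi/4$ this gives $\cos b>\cos(\vartheta+\pi/4)\ge\frac12\cos2\vartheta$. For larger $\vartheta$ we have $\cos2\vartheta<0$, and there is nothing to prove.
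\end{proof}

\begin{lemma}\label{lem:K}
If $\pi/3<\alpha<\pi/2$ and $K(d)>K(\alpha)$, then $K'(d)<-K'(\alpha)$.
\end{lemma}

\begin{proof}
The function $K$ increases on $(0,\pi/3]$, and it is decreasing and concave on $[\pi/3,\pi/2]$. We may therefore assume $d<\pi/3$. Choose $x\in(\pi/3,\alpha)$ with $K(x)=K(d)$, and put $U=\cos^{2/3}x$, $V=\cos^{2/3}d$. Then $U-U^4=V-V^4$, that is, $(U+V)(U^2+V^2)=1$. Since $K'(x)=2(U-U^4)(4U^2-1/U)$,
\[
K'(d)+K'(x)=2(U-U^4)\Big(\frac4{U+V}-\frac{U+V}{UV}\Big)<0 .
\]
Concavity gives $-K'(x)<-K'(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:col}]
The potential tends to $-\infty$ at both ends of $\I_1$, and to $+\infty$ at both ends of $\I_4$. Item 1 thus follows from Lemma \ref{lem:14}.

For some $\phi\in(0,\alpha)$ and $R_m>0$ we have
\[
N=R_m\sin2(d+\phi)-K(\alpha)\big(\csc^2d+m\csc^2(d+\alpha)\big).
\]
As in \cite[Proposition 5.3]{ABG}, $N<0$ for $d\ge\pi/2-\phi$, and $N_{dd}<0$ for $d<\pi/2-\phi$. So $N$ has two simple zeros, one double zero, or no zero, according as $M(\alpha)=\max_dN$ is positive, zero or negative. Near a zero of $M$, this function is analytic, and its derivative is the value at the double zero of
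\begin{equation}\label{Na}
N_\alpha=m\,g'(d+\alpha)-K'(\alpha)\big(\csc^2d+m\csc^2(d+\alpha)\big),\qquad g'(x)=2\cos2x+2K(\alpha)\frac{\cos x}{\sin^3x}.
\end{equation}
There $g'(d)+mg'(d+\alpha)=0$. For $\alpha=\pi/3$ we have $g\le0$, with a single zero, so $M(\pi/3)<0$.

\emph{The case $\alpha<\pi/3$.} We claim that $g'(d+\alpha)<0$ at a double zero. The function $g'$ decreases on $(0,\pi/2]$ and is negative on $[\pi/2,3\pi/4]$, which proves the claim if $d+\alpha\le3\pi/4$. Otherwise $\alpha>\pi/4$, so $K(\alpha)>1/2$ and $g'(d+\alpha)\le2-4K(\alpha)<0$. As $K'(\alpha)>0$, we get $N_\alpha<0$. Also $N(\pi/4;m)\to1+m$ as $\alpha\to0$. Hence $M$ has exactly one zero $\bar\alpha(m)$ in $(0,\pi/3)$. We set $\alpha_1=\bar\alpha(1/\mu)$ and $\alpha_2=\bar\alpha(\mu)$.

\emph{The case $\alpha>\pi/3$.} Now $g(d+\alpha)<0$. If $m\ge1$, then
\[
N\le g(d)+g(d+\alpha)=2c_3\big[\sin(2d+\alpha)-s_3^3\big(\csc^2d+\csc^2(d+\alpha)\big)\big]<0,
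\]
so $\I_2$ contains no RE. Let $m=\mu$. At a zero of $N$ we have $g(d)>0$, so Lemma \ref{lem:K} gives
\[
g'(d)\sin^2d=K'(d)-2\cot d\,\big(K(d)-K(\alpha)\big)<-K'(\alpha).
\]
By \eqref{Na}, $N_\alpha>0$ at every double zero. Also $N(\pi/4;\mu)\to1-\mu>0$ as $\alpha\to\pi/2$. Hence $M$ has exactly one zero $\alpha_3$ in $(\pi/3,\pi/2)$. At all three thresholds $N_{dd}N_\alpha\ne0$, so they are saddle-node bifurcations.

\emph{The inequality $\kappa_1<\kappa_2$.} For $b<\theta<\pi/2$, the values of $N(\cdot\,;\mu)/R$ at $-\theta\in\I_3$ and of $\mu N(\cdot\,;1/\mu)/R$ at $\theta\in\I_2$ differ by
\[
s_3^2\sin2a\sin2b\sin2\theta\,\big[(\sin^2\theta-\sin^2b)^{-2}-(\sin^2\theta-\sin^2a)^{-2}\big]>0 .
\]
So $N(\cdot\,;\mu)$ still takes positive values when $\alpha=\alpha_1$.

\emph{The minimum of $\kappa_1$.} Testing $d=\pi/3$ and $d=\pi/3-\alpha$ shows that $\bar\alpha(m)\to\pi/3$ as $m\to0$ and as $m\to\infty$. At a critical point of $\bar\alpha$ we have $N_m=g(d+\alpha)=0$, hence also $g(d)=0$. This forces $d=\alpha$ and $K(2\alpha)=K(\alpha)$, that is, $\alpha=\tau_0$. Then $m=-g'(\tau_0)/g'(2\tau_0)=1/(2-\sqrt2)$. Being the only critical point, this is the minimum.

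Finally, for small $\alpha$ the points $\Ee_2,\Ee_3$ have $d>\pi/4$, so their unscaled distances to the primaries tend to infinity. The same is clear for $\Aa_1$. The three nondegenerate planar collinear points persist for small $\kappa$, so their continuations are $\Ll_1,\Ll_2,\Ll_3$.
\end{proof}

\section{Classification of triangular RE}\label{sec:tri}

Triangular RE come in symmetric pairs. Let $n_{\max},n_{\min},n_{\rm sad}$ be the numbers of pairs that are maxima, minima and saddles of $\V$. Brackets $[\,\cdot\,]$ equal $1$ if the enclosed condition holds, and $0$ otherwise.

\begin{theorem}[Classification of triangular RE]\label{thm:tri}
There are a number $\mu_c\in(1/9,\mu_*)$, an analytic function $\kappa_5$ on $(0,1)$, and continuous functions $\kappa_6,\kappa_7$ on $[\mu_c,1)$, with
\begin{gather*}
\kappa_4,\kappa_7<\kappa_5<\pi^2/9,\qquad \kappa_6(\mu_c)=\kappa_7(\mu_c),\qquad \kappa_6<\kappa_7\ \text{on }(\mu_c,1),\\
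\kappa_4<\kappa_7\ \text{on }(\mu_c,\mu_*),\qquad \kappa_4=\kappa_7\ \text{on }[\mu_*,1),
\end{gather*}
and with the following property. For $0<\kappa<\pi^2/4$, off the graphs of $\kappa_4,\dots,\kappa_7$, all triangular RE are nondegenerate and
\[
n_{\max}=[\kappa<\kappa_5],\qquad n_{\min}=[\mu>\mu_c,\ \kappa_6<\kappa<\kappa_7],\qquad n_{\rm sad}=n_{\max}+n_{\min}-[\kappa<\kappa_4].
\]
The maxima are $\Ll_4,\Ll_5$, which merge with a pair of saddles in a saddle-node bifurcation at $\kappa_5$. As $\kappa$ increases through $\kappa_4$, a pair of saddles branches off from $\Xx$ if $\mu<\mu_*$, and the pair of minima is absorbed at $\Xx$ if $\mu>\mu_*$.
\end{theorem}

As $\kappa$ increases, the number of triangular RE therefore runs through $2,4,0$ if $\mu<\mu_c$. This covers $\mu<\mu_{\Tt}$, where the saddles are the points $\Tt_1,\Tt_2$ of \cite{ABG}. It runs through $2,6,4,0$ if $\mu\ge\mu_*$. If $\mu_c<\mu<\mu_*$, it equals $8$ for $\max\{\kappa_4,\kappa_6\}<\kappa<\kappa_7$.

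\begin{lemma}\label{lem:none}
If $\pi/3\le\alpha<\pi/2$, then $\Phi<T$ for all $d_2\in(0,\pi)$.
\end{lemma}

\begin{proof}
Let $K_0=\max K/2=3\sqrt3/16$. Then $\Phi\le s_2^3c_1+\nu K_0$. The maximum of $s_2^3c_1$ is $\sqrt{1-Y}$ if $Y\le3/4$, and $K_0/\ell\le1/2$ otherwise. For fixed $\nu$, the function $\ln T$ is concave in $\alpha$, so $T\ge\min\{(2+\nu)K_0,1\}=(2+\nu)K_0$. Since $\sqrt{2/5}<2K_0$, this settles the case $Y\ge3/5$.

If $Y<3/5$, then $\nu K_0\le K_0(\ell-c_3)/(1-\ell^2)\le(\ell-c_3)/2$, and $T\ge1-\frac32c_3^2$. By convexity in $c_3\in[0,\ell]$,
\[
T-\Phi\ge1-\sqrt{1-Y}-\tfrac12(\ell-c_3)-\tfrac32c_3^2\ge\tfrac12Y+\tfrac18Y^2-\max\{\tfrac12Y^{3/2},\tfrac32Y^3\}>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Let $H=\ln(\Phi/T)$. From \eqref{der} we get $(\ln T)'=4-\cos\delta/c_3$. Hence, with $d_2$ held fixed,
\begin{equation}\label{Hp}
H'=\frac{\cos\delta}{c_3}-4+\chi t_3^2\Big(\frac{w_1k_1}{3}-w_2\Big).
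\end{equation}
On $0<d_2<\pi/2$, the quotient $D/(c_1c_2)=(4c_1-1/c_1)+\nu(4c_2-1/c_2)$ decreases, with negative derivative, from $3(1+\nu)$ to $-\infty$. So $\Phi$ has a single critical point there, a nondegenerate maximum. It is the strict global maximum, since $\Phi(\pi-d_2)<\Phi(d_2)$.

At this point $h=0$, so $w_1k_1<3$. For $\alpha\le\pi/3$, \eqref{Hp} then gives
\[
H'<\frac{\cos\delta}{c_3}+\chi t_3^2-4=\frac{\cos(\alpha-\delta)}{c_3^2}-4\le0 .
\]
The maximum of $H$ tends to $+\infty$ as $\alpha\to0$, and by Lemma \ref{lem:none} it is negative for $\alpha\ge\pi/3$. It therefore vanishes at exactly one value $\alpha_5<\pi/3$, which is a saddle-node bifurcation.

Proposition \ref{prop:tri} now gives the formula for $n_{\max}$. The corresponding root satisfies $d_i/\alpha\to1$ as $\alpha\to0$, so it continues $\Ll_4,\Ll_5$. Whenever $\Phi=T$ has a root with $c_2<0$, we have $\alpha<\alpha_5$. This gives $\kappa_4,\kappa_7<\kappa_5$.

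The roots with $c_2<0$ and $D\ge0$ are analyzed in Appendix \ref{app:min}. That analysis yields $\mu_c,\kappa_6,\kappa_7$, the formula for $n_{\min}$, and the location of the remaining degenerate RE.

Between $d_2=0$ and $\Xx$, the graph of $\Phi$ crosses the level $T$ upwards $n_{\max}+n_{\min}$ times and downwards $n_{\rm sad}$ times. The difference is $[\Phi(\Xx)>T]$, which equals $[\kappa<\kappa_4]$ by Proposition \ref{prop:b4}. For $\mu\ne\mu_*$, part (ii) of that proposition shows that a simple root passes through $\Xx$ at $\kappa_4$. The sign of $D$ determines its type and the side on which it is a RE.
\end{proof}

\begin{corollary}\label{cor:12}
There are at most eight triangular RE and at most twelve RE in all. Both bounds are attained.
\end{corollary}

\begin{proof}
By Appendix \ref{app:min}, $\Phi$ has at most three critical points, so $\Phi=T$ has at most four roots. If four roots give RE, then they are simple, $n_{\min}=1$, and $\Phi(\Xx)<T$. Hence $\mu_c<\mu<\mu_*$ and $\alpha>\alpha_4(\mu_*)>0.745$.

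It suffices to show that $\I_2$ then contains no RE. For $\alpha=0.745$ and $m=9$ one has $N<-0.24$ and $|N_d|<0.2$ at $d=0.47$. By concavity, $N<0$ everywhere, so $\alpha_1(1/9)<0.745$. As $\alpha_1$ decreases on $[1/9,\mu_*]$, we get $\alpha>\alpha_1(\mu)$, as required.

Eight triangular RE occur by Theorem \ref{thm:tri}. For $\mu$ close to $1$ we have $\kappa_4<\tau_0^2$, and then every $\kappa\in(\kappa_6,\kappa_4)$ gives six collinear and six triangular RE.
\end{proof}

\section{Stability of collinear RE}\label{sec:colstab}

\begin{theorem}[Stability of collinear RE]\label{thm:colstab}
Let $0<\mu<1$ and $0<\kappa<\pi^2/4$. Whenever they exist, $\Ll_1,\Ll_2,\Aa_1,\widetilde\Ee_3$ are center--saddles, $\Ee_2$ is Lyapunov stable, and $\widetilde\Ll_3$ is elliptic. Moreover $\kappa_4\le\kappa_2$, with equality only at $\mu=\mu_{\Tt}$, and the types of $\Ll_3$ and $\Ee_3$ are as follows.
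\begin{center}
\begin{tabular}{l|ll}
 & $\Ll_3$ & $\Ee_3$\\\hline
$\kappa<\kappa_4$ & center--saddle & center--saddle\\
$\kappa_4<\kappa<\kappa_2$, \ $\mu<\mu_{\Tt}$ & elliptic & center--saddle\\
$\kappa_4<\kappa<\kappa_2$, \ $\mu>\mu_{\Tt}$ & center--saddle & Lyapunov stable
\end{tabular}
\end{center}
\end{theorem}

The pitchfork bifurcation at $\kappa_4$ is thus a subcritical one of $\Ll_3$ for $\mu<\mu_{\Tt}$. It is a subcritical one of $\Ee_3$ for $\mu_{\Tt}<\mu<\mu_*$, and a supercritical one of $\Ee_3$ for $\mu>\mu_*$.

\begin{proof}
Lemma \ref{lem:14} covers $\Ll_1$ and $\Aa_1$. In each of the remaining pairs, the concavity of $N$ gives $\lambda_1<0$ at the point $\Ll$ and $\lambda_1>0$ at the point $\Ee$. A RE in $\I_2$ has $\theta<\pi/2$, hence $s_2<s_1$, and $\lambda_2>0$ by \eqref{l2b}. This settles $\Ll_2$ and $\Ee_2$.

On $\I_3$ the ratio $s_1/s_2$ increases with $d=d_1$. By \eqref{l2b}, $\lambda_2$ has the sign of $d_\Xx-d$. Let $d_\Ll<d_\Ee$ be the two zeros of $N(\cdot\,;\mu)$. We apply Proposition \ref{prop:b4}.
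\begin{itemize}
\item If $\alpha<\alpha_4$, then $d_\Ll<d_\Xx<d_\Ee$, so both RE are saddles.
\item If $\alpha=\alpha_4$, then $\Xx=\Ll_3$ for $\mu<\mu_{\Tt}$ and $\Xx=\Ee_3$ for $\mu>\mu_{\Tt}$. The zero is double only for $\mu=\mu_{\Tt}$.
\item If $\alpha>\alpha_4$, then $d_\Xx\notin[d_\Ll,d_\Ee]$. By continuity, on $(\alpha_4,\alpha_2)$ we have $d_\Xx<d_\Ll$ for $\mu<\mu_{\Tt}$, and $d_\Xx>d_\Ee$ for $\mu>\mu_{\Tt}$. As $\alpha\to\pi/2$ we have $d_\Xx\to0$, while $\pi/4\in(d_\Ll,d_\Ee)$. So $d_\Xx<d_\Ll$ on $(\alpha_3,\pi/2)$.
\end{itemize}
This gives all the signs. It remains to show that every maximum of $\V$ in $\I_3$ is elliptic.

Put $\lambda=-\lambda_2>0$ and $\vartheta=-\theta\in(a,\pi/2)$. Since $d>d_\Xx$, we have $\pi/2<d+\alpha<d+\pi/2$, and so $s_1^2+s_2^2>1$. The equilibrium equation gives
\[
\sin2\vartheta=s_3^2\Big(\frac{\sin2b}{s_1^2}+\frac{\sin2a}{s_2^2}\Big)>\frac{s_3^2\sin2a}{s_1^2s_2^2}.
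\]
Using \eqref{l2b} and $s_2=\sin(\vartheta+b)>\cos\vartheta\sin b$, we obtain
\[
\lambda<\frac{s_3^2\sin2a\sin b}{2s_2^3\sin\vartheta}<\frac{s_1^2\cos\vartheta\sin b}{s_2}<s_1^2<\sin^2\vartheta=1-z^2 .
\]
By Proposition \ref{prop:col}, the polynomial \eqref{char} is $x^4+(1+\lambda)x^2+\lambda(4z^2-1-2\lambda)$. Its coefficients are positive, and its discriminant in $x^2$ is
\[
(1+3\lambda)^2-16z^2\lambda>(1+3\lambda)^2-16\lambda(1-\lambda)=(1-5\lambda)^2\ge0.\qedhere
\]
\end{proof}

\section{Stability of triangular RE}\label{sec:tristab}

The saddles in Theorem \ref{thm:tri} are center--saddles, and the minima are Lyapunov stable. For $\kappa<0$ the only triangular RE are $\Ll_4,\Ll_5$ \cite[Proposition 4.5]{MS17}. So only these two points remain, on the range $\kappa<\kappa_5(\mu)$.

Let $\Delta(\kappa,\mu)$ be the value of \eqref{Delta} at $\Ll_4$. As $\kappa\to0$ it tends to the planar value
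\[
\Delta(0,\mu)=\frac{27\mu}{4(1+\mu)^2},
\]
which equals $1/4$ at Routh's mass ratio $\mu_R=(9-\sqrt{69})/(9+\sqrt{69})$.

\begin{theorem}[Stability of $\Ll_4$ and $\Ll_5$]\label{thm:tristab}
For every $\mu\in(0,1)$, the function $\kappa\mapsto\Delta(\kappa,\mu)$ decreases strictly from $+\infty$ to $0$ on $(-\infty,\kappa_5(\mu))$. Hence there is a unique $\kappa_s(\mu)$ such that $\Ll_4,\Ll_5$ are complex--saddles for $\kappa<\kappa_s$ and elliptic for $\kappa_s\le\kappa<\kappa_5$. The function $\kappa_s$ is continuous and strictly increasing on $(0,1)$, with
\[
\lim_{\mu\to0}\kappa_s(\mu)=-\infty,\qquad \kappa_s(\mu_R)=0,\qquad \kappa_s(\mu)<\big(\arccos\tfrac8{11}\big)^2 .
\]
\end{theorem}

By Proposition \ref{prop:tri}, ellipticity means $0<\Delta\le1/4$. The proof therefore consists of showing that $\partial\Delta/\partial\kappa<0$ everywhere, and that $\partial\Delta/\partial\mu>0$ where $\Delta=1/4$, for $\kappa\neq0$. This is done in Appendices \ref{app:k} and \ref{app:m}.

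\section{Future work}\label{sec:fut}

Two natural questions are not addressed here.
\begin{enumerate}
\item For the elliptic maxima of $\V$, our results concern only the linearization. Nonlinear stability requires a normal form analysis.
\item For primaries at an obtuse angle, several of our estimates fail, and the classification would need a separate treatment.
\end{enumerate}

\begin{appendices}
\section{Analytical proofs}\label{app}

\subsection{The triangular minima in Theorem \ref{thm:tri}}\label{app:min}

Let $\kappa>0$ and $c_2<0$. Write $u=-c_2$ and $v=c_1=(1-Y+Yu^2)^{1/2}>u$, so that
\[
D=u(1-4v^2)-\nu v(1-4u^2).
\]
If $v\ge1/2$, then $D<0$. This is clear for $u\le1/2$, and for $u>1/2$ it follows from $D/(uv)=\nu(4u-1/u)-(4v-1/v)$. We may thus assume $Y>3/4$ and $0\le u\le u_1$, where $v(u_1)=1/2$. Then
\[
D=v(1-4u^2)\big(\omega(u)-\nu\big),\qquad \omega(u)=\frac{u(1-4v^2)}{v(1-4u^2)} .
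\]
We have
\[
\frac{u\,\omega'(u)}{\omega(u)}=\frac{u^2}{1-u^2}\big(J(u^2)-J(v^2)\big),\qquad J(x)=1+\frac1x+\frac6{1-4x}.
\]
This has the sign of $1-4(u^2+v^2)-8u^2v^2$, which decreases with $u$. So $\omega$ vanishes at $0$ and $u_1$ and has a single critical point $u_c$, a maximum. In particular, $\Phi$ has at most two critical points with $c_2<0$.

\paragraph{Step 1: critical points of $\Phi$.}
Suppose that $\nu=\omega(u)$, and put
\[
p=uv,\quad S=s_1^2+s_2^2,\quad \Pi=s_1^2s_2^2,\quad \Sigma=S^2-\Pi,\quad Q=\frac{(s_1^3+s_2^3)^2}{\Sigma}=S-\frac{2\Pi}{S+\sqrt\Pi}.
\]
Direct substitution gives
\begin{equation}\label{crit0}
\zeta=\frac{v^2-u^2}{v(1-4u^2)},\qquad \frac{1+\nu}{1-\nu}=\frac{(v+u)(1-4p)}{(v-u)(1+4p)},\qquad 1-\ell^2=\frac{(v^2-u^2)\Sigma}{s_2^6}.
\end{equation}
By \eqref{par} and \eqref{Phi}, it follows that
\begin{equation}\label{crit}
\tau:=\frac{1-c_3}{1+c_3}=\frac{(u+v)^2(1-4p)}{(1+4p)Q},\qquad \frac\Phi T=\frac{(v^2-u^2)\sqrt\Sigma}{s_3^4\sqrt{1-16p^2}} .
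\end{equation}
We have $Q\ge2S/3$. Since $u,v\le1/2$, we also have $u+v\le(1+4p)/2$ and $S\ge7/4-4p^2$. Hence $\tau\le3/14$, that is, $c_3\ge11/17$. In particular $\omega<\ell$, so these are admissible parameter values. Next,
\[
\frac{w_1k_1}3-w_2=\frac{1-u^2-v^2-8p^2}{3(v^2-u^2)}<\frac{Y}{3(1-Y)}<\frac1{1-\ell^2},\qquad
\frac{\chi t_3^2}{1-\ell^2}=\frac{1+\nu c_3}{(1+\ell\nu)c_3^2}<\frac1{c_3^2}.
\]
So \eqref{Hp} gives, at every such critical point,
\begin{equation}\label{Hneg}
H'<c_3^{-1}+c_3^{-2}-4\le476/121-4<0 .
\end{equation}

\paragraph{Step 2: the roots for fixed $\Lambda$.}
Fix $\Lambda$ and $u$, and regard $c_3$ as the variable. Then
\[
E:=(1-\ell c_3)(\Phi-T)=s_2^3(v+uc_3)-s_1^3(u+vc_3)-(1-c_3^2)^{5/2}
\]
is concave on $[1/2,1]$, positive at $c_3=1$, and negative for $0<c_3\le1/2$ by Lemma \ref{lem:none}. It is also positive at $c_3=\ell$, where $\nu=0$. Indeed, there $\Phi=K(d_1)/2\ell$ increases with $u\in[0,u_1]$, so
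\[
\Phi\ge\sqrt{1-Y}>(1-Y^3)^{3/2}=T .
\]
The strict inequality holds because $(1-Y)^2(1+Y+Y^2)^3$ decreases on $[3/4,1]$ and is less than $1$ at $3/4$.

Thus $\Phi=T$ has exactly one solution $\nu=\psi(u)\in(0,\ell)$. It is analytic in $(u,\Lambda)$, and $\partial H/\partial\nu<0$ there. By \eqref{Phi}, $\psi'(u)=\varphi(u)(\omega-\psi)$ with $\varphi>0$. Therefore
\[
\frac{\mathrm d}{\mathrm du}\Big(e^{\int\varphi}(\psi-\omega)\Big)=-e^{\int\varphi}\,\omega'(u).
\]
Also $\psi-\omega>0$ at $0$ and at $u_1$. If $\Phi>T$ at the point $u=u_c$, $\nu=\omega(u_c)$, then $\psi>\omega$ throughout. If $\Phi=T$ there, then $u_c$ is the only zero of $\psi-\omega$. If $\Phi<T$ there, then $\psi-\omega$ has two simple zeros $u_6<u_c<u_7$. In that case the roots with $D>0$ are those with $u_6<u<u_7$, and $\psi$ increases on this interval.

\paragraph{Step 3: there is a single cusp.}
We show that the third case occurs exactly when $\Lambda$ exceeds a certain $\Lambda_c$. At $u=u_c$ we have $u^2+v^2=1/4-2p^2$. So $p$ determines $Y$, and it increases from $0$ to $p_1=(\sqrt6-2)/4<0.1124$ as $Y$ goes from $3/4$ to $1$. Here $S=7/4+2p^2$, $\Pi=3/4+3p^2$ and $\Sigma=37/16+4p^2+4p^4$. By \eqref{crit},
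\[
\rho(p):=\frac{\Phi^2}{T^2}=\frac{(1-80p^2+64p^4)\Sigma}{16(1-16p^2)s_3^8},\qquad
4Q\tau=\frac{(1+8p-8p^2)(1-4p)}{1+4p}=1-\frac{40p^2-32p^3}{1+4p}.
\]
On $[0,p_1]$ we have $2.61<S+\sqrt\Pi<2.67$ and $5.59<4\Pi+3\sqrt\Pi<5.82$, so that
\[
\frac{\mathrm dQ}{\mathrm d(p^2)}=2-\frac6{S+\sqrt\Pi}+\frac{4\Pi+3\sqrt\Pi}{(S+\sqrt\Pi)^2}\in(0,1).
\]
Hence $1<Q<6/5$ and $\tau>1/9$, that is, $c_3<4/5$. Note also that $\mathrm d\ln s_3^2/\mathrm d\ln\tau=c_3$, and that $s_3^2=37/64$ at $p=0$.

For $p\le1/12$ we have $\tau\le\tau(0)(1-28p^2)$ and $c_3>5/8$. So $s_3^8\le(37/64)^4(1-28p^2)^{5/2}$, and
\[
\rho\ge\frac{1.29\,(1-80p^2)}{(1-16p^2)(1-28p^2)^{5/2}}>1 .
\]
For the last inequality, the numerator is linear and the denominator is convex in $p^2$. It is enough to compare them at $p=0$ and at $p=1/12$, where $0.57>0.52$.

For $1/12\le p<p_1$,
\[
-\frac{\mathrm d\ln\tau}{\mathrm dp}=\frac8{1-16p^2}-\frac{8-16p}{1+8p-8p^2}+\frac{\mathrm d\ln Q}{\mathrm dp}<10.03-3.44+0.23=6.82 .
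\]
Consequently
\[
\frac{\mathrm d\ln\rho}{\mathrm dp}=-\frac{160p-256p^3}{1-80p^2+64p^4}+\frac{8p+16p^3}{\Sigma}+\frac{32p}{1-16p^2}-4c_3\frac{\mathrm d\ln\tau}{\mathrm dp}<-29.4+0.4+4.6+21.9<0 .
\]
Since $\rho(p_1)=0$, the function $\rho-1$ vanishes and changes sign at exactly one point $p_c>1/12$. This defines $\Lambda_c$, and we let $\mu_c$ be the value of $\omega(u_c)/\ell$ there.

\paragraph{Step 4: which roots are triangles.}
The root $(u,\psi(u))$ gives a RE if and only if $\alpha>d_2-d_1$. Both angles lie in $(0,\pi/3)$, so by Step 2 this means that $E>0$ at $c_3=\cos(d_2-d_1)$. At that value,
\[
E=s_2^5\,x\,(1-Y^2-x^4),\qquad x=v+\Lambda u .
\]
As $x$ increases with $u$, the condition is $u<u_4$, where $u_4$ is the value of $-c_2$ at the point of the curve \eqref{b4} with the given $\Lambda$.

Let $\Lambda_*=(3/4)^{1/4}$, which corresponds to $\xi=2-\sqrt3$. We apply Proposition \ref{prop:b4}(ii). For $\Lambda>\Lambda_*$ it gives $u_6<u_4<u_7$. For $\Lambda=\Lambda_*$, the point $u_4$ is a zero of $\psi-\omega$, and $u^2+v^2>1/4$ there by \eqref{onb4}. So $u_4=u_7>u_c$, and in particular $\Lambda_c<\Lambda_*$. For $\Lambda_c<\Lambda<\Lambda_*$ we have $u_4\notin[u_6,u_7]$, so $u_4>u_7$ by continuity.

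Put $\mu_6=\psi(u_6)/\ell$ and $\mu_7=\psi(\min\{u_4,u_7\})/\ell$. We have shown that triangular minima exist exactly when $\Lambda>\Lambda_c$ and $\mu_6(\Lambda)<\mu<\mu_7(\Lambda)$, and that they then form one pair. Degenerate RE with $c_2<0$ occur only on the boundary of this region.

\paragraph{Step 5: return to $(\kappa,\mu)$.}
At $u_6$ and $u_7$ we have $\partial H/\partial u=0$. Moreover $\partial H/\partial\mu<0$ at fixed $\Lambda$ by Step 2, and $\partial H/\partial\Lambda>0$ at fixed $\mu$ by \eqref{Hneg}. So $\psi(u_6)/\ell$ and $\psi(u_7)/\ell$ increase strictly with $\Lambda$. For $\Lambda\ge\Lambda_*$, the function $\mu_7$ is given by \eqref{b4}, and it increases from $\mu_*$ to $1$.

Both $\mu_6$ and $\mu_7$ tend to $\mu_c$ as $\Lambda\to\Lambda_c$. Also $\mu_6\to1$ as $\Lambda\to1$. Otherwise $\nu$ would stay away from $1$, so that $T=O((1-Y)^{3/2})$, whereas $\Phi\ge(3/4)^{3/2}(1-\nu)\sqrt{1-Y}$.

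Thus $\mu_6<\mu_7$ are increasing homeomorphisms from $(\Lambda_c,1)$ onto $(\mu_c,1)$, and $\mu_c<\mu_*$. Since $\alpha$ decreases with $\Lambda$ at fixed $\mu$, their inverses define $\kappa_6<\kappa_7$, with $\kappa_7=\kappa_4$ on $[\mu_*,1)$. If $\mu_c<\mu<\mu_*$ and $\kappa=\kappa_7$, then $\Phi$ decreases from the value $T$ between $u_7$ and $\Xx$. So $\Phi(\Xx)<T$, and $\kappa_7>\kappa_4$.

Finally, $\omega(u_c)$ increases with $Y$, because $\omega(u)$ does for each $u$. At $p=1/12$, \eqref{crit0} gives $\frac{1+\nu}{1-\nu}=\frac12\sqrt{29/5}$, so $\nu>0.092$. Hence $\mu_c>0.092/\Lambda_*^3>1/9$. \qed

\subsection{Theorem \ref{thm:tristab}: dependence on the curvature}\label{app:k}

All quantities are now evaluated at $\Ll_4$. There $c_i>0$, $h>0$ and $w_2<w_1$. Put $\sigma_i=\ln s_i$, $\tilde w=\nu/(\nu+c_3)$ and $n=(\ln(w_2/w_1))'$. Differentiating \eqref{tri} with the help of \eqref{der} gives, for either sign of $\kappa$,
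\begin{align}
h(\sigma_1'-1)&=w_1(k_1-k_3)+w_2(k_2-k_3)+\tilde w(1-\chi)k_3+w_2\chi k_3(1+k_2/3),\label{sig}\\
\sigma_2'&=\sigma_1'+\chi k_3/3,\qquad n=-\chi k_3+k_1\sigma_1'-k_2\sigma_2',\notag\\
(\ln z)'&=(\ln\cos b)'-3(\sigma_1'-1),\qquad (\ln w_1w_2)'=(w_1-w_2)n,\notag\\
\Theta'&=2\sum_iw_ik_i(1+k_i)\sigma_i'+w_1w_2n(k_2-k_1).\label{Th}
\end{align}

The altitude from $\mathbf r$, of length $r_0$, splits $\alpha$ into signed parts $f_1+f_2$ and $\gamma$ into $\gamma_1+\gamma_2$, the index $i$ referring to the side of $\p_i$. Put $F_i=\tan f_i=\sin r_0\tan\gamma_i$. The law of cosines gives $\sin r_0\,\mathrm d\gamma=\mathrm d\alpha-F_1\mathrm d\sigma_1-F_2\mathrm d\sigma_2$. Hence
\begin{equation}\label{gam}
\mathrm d\ln\sin^2\gamma=2j\,\frac{\mathrm d\alpha-F_1\mathrm d\sigma_1-F_2\mathrm d\sigma_2}{F_1+F_2},\qquad j=1-\tan\gamma_1\tan\gamma_2 .
\end{equation}
Here $F_1+F_2>0$. If $\gamma$ is acute then $j>0$, and if $F_1F_2\ge0$ then $j\le1$.

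\paragraph{Case $\kappa>0$.}
By \eqref{tri}, $K(d_1)-K(\alpha)=2\nu(s_3^3-s_1^3c_2)$. As $\alpha<\pi/3$, this excludes $d_1\le\alpha$. So $\alpha<d_1<d_2<\pi/2$, the angle $\gamma$ is acute, and $f_1<\alpha/2<f_2$.

All terms on the right of \eqref{sig} are positive, so $\sigma_2'>\sigma_1'>1$. Then $n<0$, and $w_1w_2$ decreases. Also $|n|\le\chi k_3+k_2\sigma_2'\le2k_2\sigma_2'$, so the last term of \eqref{Th} is at least $-2w_2k_2^2\sigma_2'$. Thus $\Theta'>0$, and $h$ decreases. By \eqref{der},
\[
4(\ln z)'<4(\ln\cos b)'<-2t_3\tan(\alpha/2).
\]
On the other hand, \eqref{gam} and $F_1+F_2=t_3(1-F_1F_2)$ give
\[
(\ln\sin^2\gamma)'\le2jt_3\frac{F_1F_2}{F_1+F_2}\le2t_3\max\{F_1,0\}\le2t_3\tan(\alpha/2).
\]
Hence $\Delta=3w_1w_2z^4h\sin^2\gamma$ satisfies $\Delta'<0$. It tends to $0$ at $\kappa_5$, where $h=0$.

\paragraph{Case $\kappa<0$.}
Now $\ell>1$, so $d_2<d_1$. The identity $s_1^3c_1-s_3^3c_3=\nu(s_3^3-s_1^3c_2)$ excludes $d_1\ge\alpha$. Hence $\zeta<(1+\nu)c_3$, and \eqref{tri} gives $s_2^3>s_3^3/c_3$. In particular $s_2^2>s_3^2/c_3$, which implies
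\[
c_2^2>c_3,\qquad t_2^2>\frac{t_3^2c_3}{1+c_3}.
\]
So $c_1c_2>c_3$, and $\gamma$ is acute. Since $\alpha$ is the longest side, $F_1,F_2>0$.

We claim that $0<\sigma_2'<\sigma_1'<1$. Equation \eqref{sig} can be written as
\begin{equation}\label{sigh}
h(\sigma_1'-1)=w_1(t_3^2-t_1^2)+(1-\chi)t_3^2(w_2-\tilde w)-w_2t_2^2(1-\chi t_3^2/3).
\end{equation}
The right side is at least $-w_2-\tilde w\ge-1$, and $h\ge3$. So $\sigma_1'\ge2/3$ and $\sigma_2'>0$.

Next, $(s_3/s_1)^3=\zeta/(\nu+c_3)<1+\nu(c_2-1)/c_1$. Therefore
\[
w_1(t_3^2-t_1^2)=\frac{w_1t_1^2}{c_3^2}\Big(\frac{s_3^2}{s_1^2}-1\Big)\le\frac{2w_2}{3c_3^2}\Big(1-\frac1{c_2}\Big)\le\frac23w_2t_2^2(1-t_3^2).
\]
Moreover $\tilde w/w_2=\zeta/(c_2(\nu+c_3))\ge1/c_3$, so
\[
t_3^2(w_2-\tilde w)\le w_2t_3^2(1-1/c_3)\le w_2t_2^2t_3^2 .
\]
The right side of \eqref{sigh} is thus at most $-\frac13w_2t_2^2(1-t_3^2+2\chi t_3^2)<0$, which proves the claim.

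Since $\ln\ell\le\delta$ and $c_2^2>s_3$,
\[
t_1^2-t_2^2=\frac{t_1^2(1-1/Y)}{c_2^2}\le\frac{2t_3^2\delta}{3s_3}\le\frac23\chi t_3^2 .
\]
Hence $n=\chi t_3^2(1-t_2^2/3)-\sigma_1'(t_1^2-t_2^2)\ge0$. Also
\[
t_1^2-t_2^2=\frac{c_1^2-c_2^2}{c_1^2c_2^2}\le4\,\frac{c_1-c_2}{c_1+c_2}\le4(w_1-w_2).
\]
By \eqref{Th}, it follows that
\[
(\ln w_1w_2h)'\ge n\Big(w_1-w_2-\frac{w_1w_2(t_1^2-t_2^2)}h\Big)\ge0 .
\]
Finally, \eqref{gam}, the identity $F_1+F_2=t_3(1+F_1F_2)$ and the concavity of $\tanh$ give
\[
(\ln\sin^2\gamma)'\ge-\frac{2t_3F_1F_2}{F_1+F_2}\ge-\frac{t_3}2(F_1+F_2)\ge-t_3\tanh(\alpha/2)\ge-2(\ln\cosh b)'.
\]
As $(\ln z)'\ge(\ln\cosh b)'$, we obtain $(\ln\Delta)'\ge2(\ln\cosh b)'>0$. Integrating,
\begin{equation}\label{grow}
\Delta(\kappa,\mu)\ge\Delta(0,\mu)\cosh^2b .
\end{equation}
In particular $\Delta\to\infty$ as $\kappa\to-\infty$.

This proves the monotonicity in $\kappa$. It also shows that $\kappa_s$ exists, is continuous, and has the sign of $\mu-\mu_R$. For fixed $\kappa<0$ we have $w_2\le\mu\ell\to0$ as $\mu\to0$, while the other factors of $\Delta$ stay bounded. So $\kappa_s\to-\infty$.

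\subsection{Theorem \ref{thm:tristab}: dependence on the mass ratio}\label{app:m}

Let a dot denote $-\nu\,\partial/\partial\nu$ at fixed $\alpha$. Since $\mu$ increases with $\nu$, we must show that $\dot\Delta<0$ where $\Delta=1/4$.

Put $B=\beta_1\beta_2$, $w=w_1-w_2$ and $Z=\dot z/z$. Let $\varepsilon=\tan a\tan b$ if $\kappa>0$, and $\varepsilon=-\tanh a\tanh b$ if $\kappa<0$. We have $\dot b=-\dot a=(\cot a+\cot b)^{-1}$. So the logarithmic derivatives of $\beta_1,\beta_2,\cos a,\cos b$ are, in this order,
\[
\tfrac12(1-\chi),\qquad -\tfrac12(1+\chi),\qquad \tfrac12\varepsilon(1-\chi),\qquad -\tfrac12\varepsilon(1+\chi).
\]
In particular $\dot B=-\chi B$. Differentiating \eqref{tri} and $z=\beta_1c_1+\beta_2c_2$ gives
\begin{gather}
\dot\sigma_1=-\varrho-\varepsilon/6,\qquad \dot\sigma_2=-\varrho+\varepsilon/6,\qquad\text{where}\quad 3\varrho=Z+\varepsilon\chi/2,\label{dots}\\
2hZ=3(w-\chi)+\varepsilon(\Theta\chi+w_1k_1-w_2k_2).\label{Z}
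\end{gather}
We use the form $\Delta=3Bc_1c_2z^2h\sin^2\gamma$.

\paragraph{Case $\kappa<0$.}
Let $\Delta=1/4$, so that $\mu<\mu_R$. By \eqref{grow},
\[
\eta:=\mu\cosh^2b\le(1+\mu)^2/27<0.041 .
\]
Each of $w_2$, $(1-\chi)/2$ and $|\varepsilon|$ lies in $[0,\eta]$. Indeed, $w_2\le\nu=\mu\ell$, $(1-\chi)/2\le\mu\ell^2$, and $|\varepsilon|\le\mu\sinh^2b$.

Since $|k_i|<1$ and $h\ge3$, equations \eqref{Z} and \eqref{dots} give $|Z|\le4\eta/3$ and $|\dot\sigma_i|\le\eta$. The analogue of \eqref{Th} gives $|\dot\Theta|\le\eta/2+\eta(1+2\eta)\le2\eta$. Using also \eqref{gam},
\[
\dot\Delta/\Delta\le-(1-2\eta)+2\eta+\tfrac83\eta+\tfrac23\eta+2\eta<0 .
\]

\paragraph{Case $\kappa>0$.}
Let $\alpha_0=\arccos(8/11)$. We show that $\dot\Delta<0$ for all $\alpha\le\alpha_0$ and all $\mu$, and then that $\kappa_s<\alpha_0^2$.

\emph{A priori bounds.} Take $\alpha=\alpha_0$, and let $z_0=(5s_3^2/3)^{3/2}$, so that $0.695<z_0<0.696$. Consider the point of the balanced curve with $c_2>0$ and $z_0s_2^3=s_3^3\cos a$. There
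\[
s_3z=G(a)+G(b),\qquad G(x)=\sin x\,\big(1-\tfrac35\cos^{2/3}x\big)^{1/2}.
\]
For $0<x\le\alpha_0$ we have
\[
G(x)^2\ge\tfrac25\sin^2x\,\big(1+\tfrac12\sin^2x\big)\ge\tfrac25x^2,
\]
because $(x^2-\sin^2x)/\sin^4x$ increases and is less than $1/2$ at $\alpha_0$. So $z\ge\sqrt{2/5}\,\alpha_0/\sin\alpha_0>0.697>z_0$, which means that $\Phi>T$ at this point.

It follows that $\alpha_0<\alpha_5$, and that $\Ll_4$ has $z>z_0$. Since $z$ decreases with $\alpha$, for all $\alpha\le\alpha_0$ we have at $\Ll_4$
\[
z^2>0.483,\qquad s_2^2<3/5,\qquad k_1<k_2<3/2,\qquad \varepsilon\le\tan^2(\alpha/2)\le3/19<0.158 .
\]
Let $y=\ln(c_1/c_2)=\frac12\ln(1+k_2(1-Y))$. Then $0<y\le\frac34(1-Y)\le-\frac12\ln\ell\le\delta/2$. In particular $c_2/c_1\ge\sqrt\ell>c_3$, so $F_2>F_1>0$.

Since $\beta_1^2+\beta_2^2+2Bc_3=1$, we have
\begin{equation}\label{W}
z^2(1+\Theta)=1+W,\qquad z^2h=4z^2-1-W,\qquad W:=2B(\cosh y-c_3).
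\end{equation}
Here $W=(\cos\delta-c_3)(\cosh y-c_3)/s_3^2$, and $\cos\delta+\cosh y\le2$. The inequality of arithmetic and geometric means gives $W\le(1-c_3)^2/s_3^2<0.158$. Hence
\[
\Theta<1.4,\qquad h>1.6,\qquad z^2h>0.77 .
\]

\emph{The derivative.} We have $w=(c_1-\nu c_2)/(c_1+\nu c_2)$ and $\varepsilon\chi=\nu(1-\ell^2)/((\nu+c_3)(1+\ell\nu))$. Since $8/11<\ell<1$, it follows that
\[
\frac{\chi-w}{\varepsilon\chi}=\frac{2(c_2/c_1-\ell)(\nu+c_3)}{(1-\ell^2)(1+\nu c_2/c_1)}\ge\frac{2c_3\sqrt\ell}{(1+\sqrt\ell)(1+\ell)}\ge\frac{c_3}2\ge\frac4{11}.
\]
Also $w_1k_1-w_2k_2\le w\Theta\le\chi\Theta$. So \eqref{Z} gives $hZ\le(\Theta-6/11)\varepsilon\chi$, and therefore
\[
Z\le0.54\,\varepsilon\chi,\qquad \varrho\le0.35\,\varepsilon\chi .
\]
By \eqref{dots} and \eqref{gam}, the logarithmic derivatives of $c_1c_2$ and of $\sin^2\gamma$ are at most $3\max\{\varrho,0\}$ and $2\max\{\varrho,0\}$, respectively.

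Since $k_2/k_1\le\ell^{-5/3}<2$, we have
\[
\dot y=\tfrac16\varepsilon(k_1+k_2)-\varrho(k_2-k_1)\ge0,
\]
and so $\dot W\ge-\chi W$. By \eqref{W}, the logarithmic derivative of $z^2h$ is then at most $8Z/h+\chi W/(z^2h)$. Adding these bounds,
\[
\frac{\dot\Delta}{\Delta}\le\chi\Big(-1+0.158\Big(5\cdot0.35+\frac{8\cdot0.54}{1.6}+\frac1{0.77}\Big)\Big)<-0.09\,\chi<0 .
\]

\emph{The bound on $\kappa_s$.} It remains to show that $\Delta<1/4$ at $\alpha=\alpha_0$. By the monotonicity just proved, it is enough to check the limit $\mu=1$.

There $d_1=d_2<\pi/3$ and $s_1^3c_1=s_3^3(1+c_3)/2>0.279$. Since $s_1^3c_1<0.278$ when $c_1^2=0.44$, we have $c_1^2<0.44$. Then $\sin^2(\gamma/2)=3/(22s_1^2)<0.2436$, so $\sin^2\gamma<0.7371$. Therefore
\[
\Delta=\frac34\Big(\frac{22}{19}\Big)^2c_1^2(4c_1^2-1)\sin^2\gamma<1.0056\cdot0.3344\cdot0.7371<\frac14 .
\]
Hence $\kappa_s<\alpha_0^2$ for all $\mu$. By the implicit function theorem, $\mathrm d\kappa_s/\mathrm d\mu>0$ for all $\mu\ne\mu_R$. This completes the proof of Theorem \ref{thm:tristab}. \qed

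\end{appendices}

\end{document}
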